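\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbf Z}\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}\newcommand{\Q}{\mathbf Q}
\newcommand{\g}{\mathfrak g}\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}\newcommand{\F}{\mathcal F}
\newcommand{\te}{\tilde e}\newcommand{\tf}{\tilde f}
\newcommand{\ve}{\varepsilon}\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\wt}{wt}
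\DeclareMathOperator{\df}{def}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\mult}{mult}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\soc}{soc}\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\out}{out}\DeclareMathOperator{\sink}{in}

\begin{document}

\title[Faces of Kac-Moody Crystals]
{Faces of Kac-Moody Crystals are\\ Generalized Kac-Moody Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any symmetric Kac-Moody algebra and any stability parameter $\theta$, we
prove that the $\theta$-semistable components of Lusztig's nilpotent varieties
form the crystal $B(\infty)$ of the generalized Kac-Moody algebra made of the
root spaces on which $\theta$ vanishes. Its simple roots come from the stable
components. The framed varieties give its highest weight crystals and a
branching rule. These results follow from a general theorem which attaches a
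generalized Kac-Moody crystal to every Lagrangian system of bricks over a
preprojective algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Kashiwara and Saito \cite{KS} found the crystal $B(\infty)$ of a symmetric
Kac-Moody algebra $\g$ in the set of irreducible components of Lusztig's
nilpotent varieties, and Saito \cite{Sai} did the same for $B(\lambda)$ with
Nakajima's varieties. Kang, Kashiwara and Schiffmann \cite{KKS1,KKS2} extended
both theorems to Borcherds' generalized Kac-Moody algebras. They used one vertex
with loops for each imaginary simple root, and controlled self-extensions by
requiring some of the loops to be regular semisimple. Bozec \cite{Boz} later
replaced this requirement by a larger Lagrangian variety and a new kind of
crystal.

Generalized Kac-Moody algebras also occur inside ordinary ones. If $\theta$ is a
real linear form on the root lattice, then the Cartan subalgebra and the root
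spaces $\g_\alpha$ with $\theta(\alpha)=0$ span such an algebra $\g_\theta$. In
indefinite type it may have infinitely many imaginary simple roots. Its geometric
counterpart is the set $\B_\theta\subset B(\infty)$ of components whose general
point is $\theta$-semistable. These sets describe the faces of
Mirkovi\'c-Vilonen polytopes, and $B(\infty)$ is assembled from them by
Harder-Narasimhan filtrations. Baumann, Kamnitzer and Tingley \cite{BKT} analyzed
them in affine type. Tingley and Webster \cite{TW} constructed, by means of quiver
Hecke algebras, crystal operators on faces for real roots. Beyond affine type this
leaves the imaginary part of a face undescribed.

In this article we determine every face, in every symmetric type. We show that
$\B_\theta$ is the crystal $B(\infty)$ of $\g_\theta$. There is one simple root
for each stable component, together with all its multiples when it is isotropic
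(Theorem \ref{T:face}). For framed varieties we obtain the highest weight crystals
of $\g_\theta$, and the multiplicities in the restriction of $V(\lambda)$ to
$\g_\theta$ count stable components (Theorem \ref{T:branch}). For finite and
affine quivers, such branching was studied by Nakajima \cite{Nak}. We also obtain
Lusztig data in indefinite type and a cancellation-free expression for the
multiplicity of every root of negative norm (Corollary \ref{C:data}). For
indivisible roots this expression is the one used by Tingley \cite{Tin}.

All of this is deduced from Theorems \ref{T:infty} and \ref{T:lambda}, which apply
to any quiver and any constructible system of pairwise orthogonal bricks of at most
half the ambient dimension. They contain the theorems of \cite{KS,Sai,KKS1,KKS2}.
The main point is that no regularity condition has to be imposed. A dimension count
forces the composition factors of a general module to be general themselves, and
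to be repeated only if they are rigid or isotropic.

The closest earlier work is by Davison, Hennecart and Schlegel Mejia \cite{DHS},
following Bozec and Schiffmann \cite{BS}. They prove that the BPS Lie algebra of
a 2-Calabi-Yau category is a generalized Kac-Moody algebra, generated by the
intersection cohomology of moduli of simple objects and by isotropic multiples.
Our set of simple roots has the same shape, and the numerical part of Theorem
\ref{T:face} is a top degree counterpart of their result. What is new here is the
crystal structure and its identification, and the proofs do not use \cite{DHS}.
We do use two known ideas: the decomposition of components along a torsion pair
\cite{BKT}, and Crawley-Boevey's estimate for modules with a given series of
layers \cite{CB2}. We treat symmetric Cartan matrices only, and we do not give a
combinatorial test for the stability of a component.

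\section{The Crystals $B(\infty)$ and $B(\lambda)$}

Let $J$ be a finite or countable set. Let $A=(a_{jk})_{j,k\in J}$ be a symmetric
integral matrix with $a_{jj}\in\{2,0,-2,\dots\}$ and $a_{jk}\le0$ for $j\ne k$.
An index $j$ is \emph{real} if $a_{jj}=2$, and \emph{imaginary} otherwise. Fix a
weight lattice $P$, linearly independent simple roots $\xi_j\in P$, and coroots
$h_j$ with $\langle h_j,\xi_k\rangle=a_{jk}$. We enlarge $P$ whenever we need a
weight $\mu$ with prescribed values $\langle h_j,\mu\rangle$. The positive part
$\n(A)$ of the generalized Kac-Moody algebra has generators $e_j$ and relations
\[
(\operatorname{ad}e_j)^{1-a_{jk}}e_k=0\quad(j\text{ real},\ k\neq j),\qquad
[e_j,e_k]=0\quad(a_{jk}=0).
\]

We use the crystals of \cite{JKKS}. Put $\wt_j(b)=\langle h_j,\wt b\rangle$, so
that $\vp_j=\ve_j+\wt_j$. The operator $\tf_j$ lowers the weight by $\xi_j$. It
raises $\ve_j$ by one if $j$ is real, and preserves $\ve_j$ if $j$ is imaginary.
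On a tensor product,
$\ve_j(b\ot b')=\max(\ve_j(b),\ve_j(b')-\wt_j(b))$, and the operators act as
follows.
\begin{itemize}
\item $\tf_j$ acts on $b$ if $\vp_j(b)>\ve_j(b')$, and on $b'$ otherwise.
\item For real $j$, $\te_j$ acts on $b$ if $\vp_j(b)\ge\ve_j(b')$, and on $b'$
otherwise.
\item For imaginary $j$, $\te_j$ acts on $b$ if $\vp_j(b)>\ve_j(b')-a_{jj}$, acts
on $b'$ if $\vp_j(b)\le\ve_j(b')$, and gives $0$ in the remaining case.
\end{itemize}
A \emph{strict embedding} is an injection which preserves $\wt,\ve_j,\vp_j$ and
commutes with all $\te_j,\tf_j$.

The crystal $B_j=\{b_j(-n)\mid n\ge0\}$ has $\wt b_j(-n)=-n\xi_j$ and
$\tf_jb_j(-n)=b_j(-n-1)$. The value $\ve_j(b_j(-n))$ is $n$ for real $j$ and $0$
for imaginary $j$, and $\ve_k=-\infty$ on $B_j$ for $k\ne j$. The crystal
$T_\mu=\{t_\mu\}$ has weight $\mu$ and all $\ve_j=-\infty$. The crystal $C=\{c\}$
has weight $0$ and all $\ve_j=0$. All operators vanish on $T_\mu$ and $C$.

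\begin{prop}[\cite{JKKS}]\label{P:char}\hfill
\begin{enumerate}
\item[(a)] Let $B$ be a crystal with weights in $-\sum_j\Z_{\ge0}\xi_j$. Suppose
that $B$ contains an element $b_0$ of weight $0$, that for every $b\ne b_0$ some
$\te_jb$ is nonzero, and that for every $j$ there is a strict embedding
$B\to B\ot B_j$. Then $B\cong B(\infty)$.
\item[(b)] For a dominant weight $\mu$, the crystal $B(\mu)$ is the connected
component of $\mathbf 1\ot t_\mu\ot c$ in $B(\infty)\ot T_\mu\ot C$.
\end{enumerate}
\end{prop}

By \cite{JKK,Kan}, the crystal $B(\infty)$ has the character of $U(\n(A))$, up to
the sign of the weights, and $B(\mu)$ has the character of the irreducible module
of highest weight $\mu$.

\section{Lagrangian Systems of Bricks}

Let $(I,H)$ be a finite doubled quiver, possibly with loops. Thus $H$ has a fixed
point free involution $h\mapsto\overline h$ reversing the arrows, and an
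orientation $H=\Omega\sqcup\overline\Omega$. Put
$Q_+=\bigoplus_{i\in I}\Z_{\ge0}\alpha_i$. For $\alpha\in Q_+$, let $X(\alpha)$ be
the space of representations of dimension vector $\alpha$, acted on by
$GL(\alpha)$. A \emph{module} is a finite dimensional complex representation
satisfying the preprojective relations
$\sum_{\out(h)=i}\epsilon(h)x_{\overline h}x_h=0$, where $\epsilon=1$ on $\Omega$
and $\epsilon=-1$ on $\overline\Omega$. Define a symmetric form by
$(\alpha_i,\alpha_{i'})=2\delta_{ii'}-\#\{h\colon i\to i'\}$, and put
\[
d(\alpha)=\tfrac12\dim X(\alpha),\qquad
p(\alpha)=1-\tfrac12(\alpha,\alpha)=1+d(\alpha)-\dim GL(\alpha).
\]

For modules $M,N$ there is a complex $C^\bullet(M,N)$,
\[
\bigoplus_i\Hom(M_i,N_i)\longrightarrow
\bigoplus_h\Hom(M_{\out(h)},N_{\sink(h)})\longrightarrow
\bigoplus_i\Hom(M_i,N_i),
\]
which is exact in each variable. Its $1$-cocycles are the module structures on
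$N\oplus M$ with submodule $N$ and quotient $M$. Its cohomology groups are
$\Hom(M,N)$, $\Ext^1(M,N)$ and
\begin{equation}\label{E:H2}
H^2(M,N)\cong\Hom(N,M)^*;
\end{equation}
see \cite[Lemma 1]{CB1} and its proof. Hence
\begin{equation}\label{E:CB}
\dim\Ext^1(M,N)=\dim\Hom(M,N)+\dim\Hom(N,M)-(\udim M,\udim N).
\end{equation}

A \emph{family} is a $GL(\alpha)$-stable constructible set $Y\subset X(\alpha)$ of
modules. Its \emph{defect} is $\df Y=d(\alpha)-\dim Y$. If $\df Y\ge0$, we write
$\Irr Y$ for the set of irreducible components of $\overline Y$ of dimension
exactly $d(\alpha)$, and call them the \emph{full} components. For a class
$\mathcal C$ of modules, $\mathcal C(\alpha)\subset X(\alpha)$ denotes the set of
its members of dimension vector $\alpha$. We call $\mathcal C$ \emph{admissible} if
every $\mathcal C(\alpha)$ is a family of nonnegative defect. Every set used below
is constructible, by Chevalley's theorem and the semicontinuity of $\dim\Hom$.

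Let $Y\subset X(\beta)\times X(\gamma)$ be a constructible set of pairs of modules
$(N,F)$, stable under $GL(\beta)\times GL(\gamma)$. Let $E(Y)$ be the set of pairs
$(M,N)$, where $M\in X(\beta+\gamma)$ is a module and $N$ is a submodule with
$(N,M/N)\in Y$.

\begin{lem}\label{L:ext}
Suppose that $\dim\Hom(N,F)=r$ for all $(N,F)\in Y$. Then
\[
d(\beta+\gamma)-\dim E(Y)=d(\beta)+d(\gamma)-\dim Y-r,
\]
and the components of maximal dimension of $E(Y)$ correspond to those of $Y$.
\end{lem}

\begin{proof}
The set $E(Y)$ fibers homogeneously over a product of Grassmannians of dimension
$\dim C^2(F,N)$. The fiber is the bundle of $1$-cocycles over $Y$. By \eqref{E:H2}
this is a vector bundle of rank $\dim C^1(F,N)-\dim C^2(F,N)+r$. Finally,
$\dim C^1(F,N)=d(\beta+\gamma)-d(\beta)-d(\gamma)$.
\end{proof}

\begin{cor}[cf.\ \cite{BKT}]\label{C:torsion}
Let $\T,\F$ be admissible classes with $\Hom(\T,\F)=0$. Let $\mathcal C$ be the
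class of middle terms of the sequences $0\to N\to M\to F\to0$ with $N\in\T$ and
$F\in\F$. Then $\mathcal C$ is admissible, and there is a bijection
\[
\coprod_{\beta+\gamma=\alpha}\Irr\T(\beta)\times\Irr\F(\gamma)
\overset{\sim}{\longrightarrow}\Irr\mathcal C(\alpha),\qquad(x,y)\mapsto x*y.
\]
For general $M\in x*y$, the pair $(N,F)$ is general in $x\times y$, and the
extension class is general in $\Ext^1(F,N)$.
\end{cor}

\begin{proof}
The submodule $N$ is determined by $M$, because $\Hom(\T,\F)=0$. So the disjoint
union of the sets $E(\T(\beta)\times\F(\gamma))$ maps bijectively onto
$\mathcal C(\alpha)$. Apply Lemma \ref{L:ext} with $r=0$.
\end{proof}

\begin{defi}
A \emph{Lagrangian system of bricks} is an admissible class $\Sigma$ such that
$\End S=\C$ for all $S\in\Sigma$, and $\Hom(S,S')=0$ for all non-isomorphic
$S,S'\in\Sigma$.
\end{defi}

Fix such a system. For a subclass $Z\subset\Sigma$, let $\A_Z$ be the category of
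modules having a filtration with subquotients in $Z$, and put $\A=\A_\Sigma$. By
\cite[1.2]{Rin}, $\A$ is an exact abelian subcategory, closed under extensions,
whose simple objects are the members of $\Sigma$. The words \emph{factor},
\emph{length}, \emph{socle} and \emph{subobject} will refer to $\A$.

In each full component of each $\Sigma(\alpha)$ choose a dense locally closed
family $Z\subset\Sigma(\alpha)$, so that these families are disjoint. We call them
the \emph{Lagrangian blocks}. What remains of $\Sigma(\alpha)$ has positive defect
and is called a \emph{small block}. Write $\alpha_Z$ for the dimension vector of a
block $Z$. The orbit of a brick has dimension $\dim GL(\alpha_Z)-1$, so the
isomorphism classes in $Z$ depend on $p(\alpha_Z)-\df Z$ parameters.

A Lagrangian block is \emph{real}, \emph{isotropic} or \emph{hyperbolic} according
as $p(\alpha_Z)$ is $0$, $1$ or at least $2$. The last two kinds are called
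\emph{imaginary}. A real block is a single orbit, of a module without
self-extensions. An imaginary block consists of infinitely many orbits. Put
\[
J_Z=\begin{cases}\{(Z,l)\mid l\ge1\}&\text{if $Z$ is isotropic},\\
\{(Z,1)\}&\text{otherwise},\end{cases}
\qquad J=\coprod_{Z\text{ Lagrangian}}J_Z.
\]
For $j=(Z,l)$ put $\alpha^j=l\alpha_Z$, and define
\begin{equation}\label{E:matrix}
A_\Sigma=(a_{jk})_{j,k\in J},\qquad a_{jk}=(\alpha^j,\alpha^k).
\end{equation}
By \eqref{E:CB}, this is a matrix of the kind considered in Section 1.

We first study the self-extensions of a single brick. The estimate is a special
case of one in \cite{CB2}.

\begin{lem}\label{L:one}
Let $S\in\Sigma$ with $p=p(\udim S)\ge1$. Let $\mathcal N_n(S)$ be the family of
modules of length $n\ge1$ all of whose factors are isomorphic to $S$.
\begin{enumerate}
\item[(a)] We have $\df\mathcal N_n(S)\ge p$. The inequality is strict if $p\ge2$
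and $n\ge2$.
\item[(b)] If $p=1$, the uniserial members of $\mathcal N_n(S)$ form an
irreducible family of defect $1$, and the other members form a family of defect
greater than $1$.
\end{enumerate}
\end{lem}

\begin{proof}
The orbit of $S^m$ has defect $m^2p$. Consider the modules whose socle series has
layers $S^{m_1},\dots,S^{m_t}$, and put $m_0=m_{t+1}=0$. For such a module $M$ we
have $\dim\Hom(\soc M,M/\soc M)=m_1m_2$. By Lemma \ref{L:ext} and induction on $t$,
these modules form a family of defect at least
\[
p\sum_sm_s^2-\sum_sm_sm_{s+1}
=(p-1)\sum_sm_s^2+\frac12\sum_{s=0}^{t}(m_s-m_{s+1})^2.
\]
The first term on the right is at least $(p-1)n$. The second is at least $1$, with
equality only if $m_1=\dots=m_t=1$. This proves (a) and the second assertion of (b).

We prove the first assertion of (b) by induction on $n$, the case $n=1$ being clear.
Let $F$ be uniserial of length $n-1$. By \eqref{E:CB}, $\dim\Ext^1(F,S)=2$. We claim
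that the restriction $\Ext^1(F,S)\to\Ext^1(\soc F,S)$ is nonzero. This is obvious if
$F=S$. Otherwise every map $F\to S$ kills $\soc F$. So $\Hom(\soc F,S)$ embeds in the
two-dimensional space $\Ext^1(F/\soc F,S)$, and the kernel of the restriction is a
line. This proves the claim.

A class with nonzero restriction has a uniserial middle term. Hence the uniserial
modules of length $n$ are the injective image of a nonempty open subset of $E(Y)$,
where $Y$ is the product of the orbit of $S$ with the uniserial family of length
$n-1$. By Lemma \ref{L:ext}, they form an irreducible family of defect $1+1-1=1$.
\end{proof}

\begin{prop}\label{P:block}
Let $Z$ be a block. Then $\A_Z$ is admissible. If $Z$ is small, then
$\A_Z(n\alpha_Z)$ has no full component for $n\ge1$. If $Z$ is Lagrangian, then the
full components of $\A_Z$ are indexed by the free commutative monoid
$\mathcal M_Z$ on $J_Z$, as follows.
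\begin{enumerate}
\item[(a)] If $Z$ is real, the component of length $n$ is the orbit closure of $S^n$.
\item[(b)] If $Z$ is hyperbolic, there is one component of each length. Its general
member has pairwise non-isomorphic factors.
\item[(c)] If $Z$ is isotropic, the general member of the component
$(Z,l_1)+\dots+(Z,l_t)$ is a direct sum of uniserial modules in
$\mathcal N_{l_1}(S_1),\dots,\mathcal N_{l_t}(S_t)$, with $S_1,\dots,S_t\in Z$
pairwise non-isomorphic.
\end{enumerate}
In cases {\rm(b)} and {\rm(c)}, a given $S\in Z$ is not a factor of the general
member.
\end{prop}

\begin{proof}
Put $p=p(\alpha_Z)$ and $e=\df Z$. A nonempty block with $p=0$ is real, and (a) is
clear. So let $p\ge1$, and put $\mathcal N_k=\bigcup_{S\in Z}\mathcal N_k(S)$. The
isomorphism class of $S$ depends on $p-e$ parameters, so Lemma \ref{L:one} gives
$\df\mathcal N_k\ge e$. Suppose that $e=0$. Then $\mathcal N_k$ has a full component
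only if $k=1$ or $p=1$, and in these cases it has exactly one. Its general member is
a uniserial module with general factor $S$.

Let $M\in\A_Z$ have length $n\ge1$. Choose a simple subobject $S$, and let $N$ be the
largest subobject all of whose factors are isomorphic to $S$. Then $\Hom(N,M/N)=0$.
Thus $\A_Z(n\alpha_Z)$ is covered by the images of the sets $E(Y_k)$ with
$1\le k\le n$, where
\[
Y_k=\{(N,F)\in\mathcal N_k\times\A_Z((n-k)\alpha_Z)\mid\Hom(N,F)=0\}.
\]
Lemma \ref{L:ext} and induction on $n$ give $\df\A_Z(n\alpha_Z)\ge e$. This proves
admissibility and the assertion on small blocks.

Let $e=0$. The same count shows that every full component is the closure of the
image of the part of some $E(Y_k)$ lying over a product of two full components.
Conversely, take such a product. For general $(N,F)$ in it, the factor $S$ of $N$ is
not a factor of $F$. So $\Hom(N,F)=\Hom(F,N)=0$, and $N$ is determined by the middle
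term $M$ and one of its finitely many factors. The map to $X(n\alpha_Z)$ is therefore
generically finite, and the closure of its image is a full component.

If $p\ge2$, then $k=1$, and (b) follows by induction. If $p=1$, then $\Ext^1(F,N)=0$
by \eqref{E:CB}. So $M=N\oplus F$, and (c) follows by induction. The last assertion
follows by the same induction.
\end{proof}

\begin{prop}\label{P:adm}
The category $\A$ is admissible.
\end{prop}

\begin{proof}
A nonzero $M\in\A(\alpha)$ has a simple subobject, which lies in one of finitely many
blocks $Z$. Let $N\ne0$ be the largest subobject of $M$ in $\A_Z$. Then
$\Hom(N,M/N)=0$. Apply Lemma \ref{L:ext}, Proposition \ref{P:block} and induction on
$\dim M$.
\end{proof}

Put
\[
\B=\B(\Sigma)=\coprod_{\alpha\in Q_+}\Irr\A(\alpha).
\]
Say that $b\in\B$ is \emph{$Z$-free below} (resp.\ \emph{above}) if its general
member has no subobject (resp.\ quotient) in $Z$. We apply Corollary \ref{C:torsion}
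to the largest subobject in $\A_Z$ and to the largest quotient in $\A_Z$.

\begin{cor}\label{C:dec}
If $Z$ is small, then every $b\in\B$ is $Z$-free below and above. If $Z$ is
Lagrangian, then there are bijections
\begin{align*}
\mathcal M_Z\times\{y\in\B\mid y\text{ is $Z$-free below}\}&\longrightarrow\B,
&(u,y)&\mapsto u*y,\\
\{x\in\B\mid x\text{ is $Z$-free above}\}\times\mathcal M_Z&\longrightarrow\B,
&(x,u)&\mapsto x*u.
\end{align*}
\end{cor}

Let $b_0\in\B$ be the component of the zero module. Every $b\ne b_0$ can be written
as $u*y$ with $u\ne0$, for some Lagrangian block. By induction and Proposition
\ref{P:block}, the general member $M$ of $b$ has the following properties. All its
factors lie in Lagrangian blocks. Its hyperbolic factors have multiplicity one. A
given brick in an imaginary block is not a factor of $M$.

Define $\wt b=-\sum_jn_j\xi_j$ as follows. If $Z$ is real or hyperbolic, $n_{(Z,1)}$
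is the number of factors of $M$ in $Z$. If $Z$ is isotropic, $n_{(Z,l)}$ is the number
of isomorphism classes in $Z$ which occur in $M$ with multiplicity exactly $l$. The
two modules of a general pair in a product of components have no common imaginary
factor. Hence $\wt$ is additive in both decompositions of Corollary \ref{C:dec}. Note
also that
\begin{equation}\label{E:wt}
\wt_j(b)=-(\alpha^j,\udim b).
\end{equation}

\section{Crystal Structure on $\B$}

Let $j\in J_Z$. Write $b=x*u$, with $x$ being $Z$-free above and $u\in\mathcal M_Z$,
and let $n$ be the multiplicity of $j$ in $u$. Define
\[
\tf_jb=x*(u+j),\qquad
\te_jb=\begin{cases}x*(u-j)&\text{if }n>0,\\0&\text{if }n=0.\end{cases}
\]
Put $\ve_j(b)=n$ if $j$ is real, $\ve_j(b)=0$ if $j$ is imaginary, and
$\vp_j=\ve_j+\wt_j$. By Corollary \ref{C:dec} and the additivity of $\wt$, this makes
$\B$ a crystal for the matrix $A_\Sigma$. To identify it, we compare the
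decompositions from below and from above.

\begin{prop}\label{P:comm}
Let $Z,Z'$ be Lagrangian blocks, and let $x\in\B$ be $Z$-free below and $Z'$-free
above. If $Z=Z'$, put $r=-(\udim x,\alpha_Z)$; this integer is nonnegative.
\begin{enumerate}
\item[(a)] Suppose that $Z\ne Z'$, or that $Z=Z'$ is imaginary and $r>0$. For all
$u\in\mathcal M_Z$ and $u'\in\mathcal M_{Z'}$, the component $x*u'$ is $Z$-free
below, $u*x$ is $Z'$-free above, and
\[
u*(x*u')=(u*x)*u'.
\]
\item[(b)] Suppose that $Z=Z'$ is imaginary and $r=0$. Then $u*x=x*u$ for all
$u\in\mathcal M_Z$.
\item[(c)] Suppose that $Z=Z'$ is real, and identify $\mathcal M_Z$ with $\Z_{\ge0}$.
Then $x*k$ is $Z$-free below if and only if $k\le r$. In this case
\[
n*(x*k)=(m*x)*(k+n-m),\qquad m=\min(n,r-k),
\]
and $m*x$ is $Z$-free above.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be general in $x$. If $Z=Z'$, then \eqref{E:CB} gives
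\begin{equation}\label{E:r}
\dim\Ext^1(K,S)=\dim\Ext^1(S,K)=r\qquad(S\in Z),
\end{equation}
so $r\ge0$.

(a) Let $0\to K\to F\to R\to0$ be general in $x*u'$. We first show that $F$ has no
subobject in $Z$. This is clear if $Z\ne Z'$. Let $Z=Z'$. A nonzero map $S\to F$ with
$S\in Z$ induces an embedding $S\to R$. By Proposition \ref{P:block}, $R$ has only
finitely many simple subobjects. Such a subobject lifts to $F$ exactly when the class
of the extension is killed by $\Ext^1(R,K)\to\Ext^1(S,K)$. This map is surjective,
because $H^2(R/S,K)=\Hom(K,R/S)^*=0$. Its target is nonzero by \eqref{E:r}. So none of
these subobjects lifts when the class is general.

Now let $0\to N\to M\to F\to0$ be general in $u*(x*u')$, and let $M'\subset M$ be the
preimage of $K$. We claim that $M'$ has no quotient in $Z'$. Again this is clear if
$Z\ne Z'$. Let $Z=Z'$. A nonzero map $M'\to S$ with $S\in Z$ restricts to one of the
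finitely many simple quotients $\pi\colon N\to S$. The map $\pi$ extends to $M'$
exactly when the class of $M$ is killed by the composition
\[
\Ext^1(F,N)\longrightarrow\Ext^1(F,S)\longrightarrow\Ext^1(K,S).
\]
The first arrow is surjective, because $H^2(F,\ker\pi)=\Hom(\ker\pi,F)^*=0$. The
second is surjective, because $N$ and $F$ have no common factor, so that
$H^2(R,S)=\Hom(S,R)^*=0$. The claim now follows from \eqref{E:r}.

Thus $R=M/M'$ is the largest quotient of $M$ in $\A_{Z'}$. It follows that
$u*(x*u')=x'*u'$, where $x'$ is $Z'$-free above and $M'$ is general in $x'$. The
largest subobject of $M'$ in $\A_Z$ is $N$, which is general in $u$. The quotient is
$K$, which is general in $x$. Hence $x'=u*x$.

(b) For $N\in\A_Z$, formula \eqref{E:CB} gives $\Ext^1(K,N)=\Ext^1(N,K)=0$. So both
components have general member $N\oplus K$.

(c) Let $S\in Z$, and let $0\to K\to F\to S^k\to0$ be general. Then $\Hom(S,F)$ is the
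kernel of a general linear map $\C^k\to\Ext^1(S,K)$. This proves the first assertion.

Let $k\le r$. Then $\dim\Hom(F,S)=k$ and $\Hom(S,F)=0$, so $\dim\Ext^1(F,S)=r-k$ by
\eqref{E:CB}. A general extension $0\to S^n\to M\to F\to0$ has a connecting map
$\Hom(S^n,S)\to\Ext^1(F,S)$ of rank $m$. Hence $M\cong M_0\oplus S^{n-m}$, where $M_0$
is an extension of $F$ by $S^m$ with $\Hom(M_0,S)=\Hom(F,S)$. The largest quotient of
$M$ in $\A_Z$ is therefore $S^{k+n-m}$. Its kernel is the preimage of $K$ in $M_0$, an
extension of $K$ by $S^m$. We conclude as in (a).
\end{proof}

Let $j\in J_Z$. Write $b=u*y$, with $y$ being $Z$-free below. Let $n$ be the
multiplicity of $j$ in $u$, and put
\[
\bar u=u-nj,\qquad\bar b=\bar u*y,\qquad\Psi_j(b)=\bar b\ot b_j(-n).
\]

\begin{prop}\label{P:psi}
The map $\Psi_j\colon\B\to\B\ot B_j$ is a strict embedding.
\end{prop}

\begin{proof}
The map is injective and preserves weights. Fix $j'\in J_{Z'}$. We must show that it
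preserves $\ve_{j'}$ and commutes with $\te_{j'},\tf_{j'}$. Write $y=x*u'$, with $x$
being $Z'$-free above. The general member of $x$ is a subobject of that of $y$, so $x$
is also $Z$-free below. We follow the three cases of Proposition \ref{P:comm}.

(a) Here $b=(u*x)*u'$ and $\bar b=(\bar u*x)*u'$, and these identities hold for every
value of $u'$. So $\te_{j'}$ and $\tf_{j'}$ act on both $b$ and $\bar b$ by changing
$u'$ alone, and $\ve_{j'}(b)=\ve_{j'}(\bar b)$. If $j'\ne j$, this is the tensor
product rule.

Let $j'=j$. Then $j$ is imaginary and $r>0$, so $\vp_j(\bar b)=\wt_j(\bar b)>0$ by
\eqref{E:wt}. Hence $\ve_j(\Psi_j(b))=0$, and $\tf_j$ acts on the first factor. If $j$
occurs in $u'$, then
\[
\vp_j(\bar b)\ge-(\alpha^j,\udim x)-a_{jj}>-a_{jj},
\]
so $\te_j$ also acts on the first factor. If $j$ does not occur in $u'$, then
$\te_jb=\te_j\bar b=0$. The tensor product rule gives $0$ as well, since
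$\vp_j(\bar b)>0$.

(b) Since $y=x*u'=u'*x$ is $Z$-free below, we have $u'=0$. Thus $b=u*x=x*u$, and the
operators act by changing $u$. If $j'\ne j$, they change $\bar u$ and preserve $n$, as
required. Let $j'=j$. Either $\bar u=0$ or $Z$ is isotropic, so
$\vp_j(\bar b)=\wt_j(\bar b)=0$. Hence $\ve_j(\Psi_j(b))=0$, and both operators act on
$b_j(-n)$, as required.

(c) Here $j'=j$ is real and $\bar b=x*k$ with $k\le r$. We have
\[
\ve_j(\bar b)=k,\qquad\wt_j(\bar b)=r-2k,\qquad\vp_j(\bar b)=r-k.
\]
Write $b(n,k)=n*(x*k)$. By Proposition \ref{P:comm}(c),
\[
b(n,k)=\begin{cases}(n*x)*k&\text{if }n\le r-k,\\
((r-k)*x)*(n+2k-r)&\text{if }n\ge r-k.\end{cases}
\]
Hence $\ve_j(b)=\max(k,n+2k-r)=\ve_j(\Psi_j(b))$. The same formula shows that
$\tf_jb(n,k)$ is $b(n,k+1)$ if $r-k>n$, and is $b(n+1,k)$ otherwise. It also shows that
$\te_jb(n,k)$ is $b(n,k-1)$ if $r-k\ge n$, read as $0$ when $k=0$, and is $b(n-1,k)$
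otherwise. These are the tensor product rules.
\end{proof}

\begin{thm}\label{T:infty}
For every Lagrangian system of bricks $\Sigma$, the crystal $\B(\Sigma)$ is isomorphic
to the crystal $B(\infty)$ of the matrix $A_\Sigma$.
\end{thm}

\begin{proof}
The general member of $b\ne b_0$ has a simple quotient. By Corollary \ref{C:dec} it
lies in a Lagrangian block $Z$, so $\te_jb\ne0$ for some $j\in J_Z$. Now apply
Propositions \ref{P:psi} and \ref{P:char}(a).
\end{proof}

\section{Highest Weight Crystals}

Fix a Lagrangian block $Y$ of $\Sigma$. Put $J^\circ=J\setminus J_Y$ and
$\B^\circ=\B(\Sigma\setminus Y)$. Thus $\B^\circ\subset\B$ consists of the components
whose general member has no factor in $Y$. Let $\mu_Y$ be a weight with
\[
\langle h_j,\mu_Y\rangle=-(\alpha^j,\alpha_Y)\qquad(j\in J^\circ).
\]
It is dominant by \eqref{E:CB}. Put $u_Y=(Y,1)\in\mathcal M_Y$ and
\[
\B^Y=\{u_Y*x\mid x\in\B^\circ,\ u_Y*x\text{ is $Z$-free below for all }Z\ne Y\}.
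\]
These are the components whose general member has a simple socle, lying in $Y$, and no
other factor in $Y$. Give $u_Y*x$ the weight $\mu_Y+\wt x$. For $j\in J^\circ$, restrict
$\ve_j,\vp_j,\te_j,\tf_j$ from $\B$, replacing $\tf_jb$ by $0$ when it does not lie in
$\B^Y$.

\begin{thm}\label{T:lambda}
The set $\B^Y$ is a crystal isomorphic to the crystal $B(\mu_Y)$ of the matrix
$A_{\Sigma\setminus Y}$.
\end{thm}

\begin{proof}
Let $b=u_Y*x\in\B^Y$, and let $j\in J_Z$ with $Z\ne Y$. We compute in $\B$. By
Proposition \ref{P:comm}(a), the operators $\te_j,\tf_j$ act on $b$ through $x$, and they
preserve the property of being $Z''$-free below for every $Z''\ne Z$. Moreover
\[
\ve_j(b)=\ve_j(x),\qquad\vp_j(b)=\vp_j(x)+\langle h_j,\mu_Y\rangle.
\]
Next decompose $b$ from above with respect to $Z$, and apply Proposition \ref{P:comm}
with $Z'=Z$. In the three cases, $\vp_j(b)$ is respectively positive, zero, and equal to
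$r-k\ge0$. In each case a nonzero $\te_jb$ is $Z$-free below, and $\tf_jb$ is $Z$-free
below if and only if $\vp_j(b)>0$. Therefore
\begin{equation}\label{E:hw}
\vp_j(b)\ge0,\qquad\te_jb\in\B^Y\sqcup\{0\},\qquad
\tf_jb\in\B^Y\iff\vp_j(b)>0.
\end{equation}

Consider the injection $\B^Y\to\B^\circ\ot T_{\mu_Y}\ot C$ sending $b$ to
$x\ot t_{\mu_Y}\ot c$. By \eqref{E:hw}, it preserves $\wt,\ve_j,\vp_j$ and commutes with
$\tf_j$, and also with $\te_j$ when $j$ is real. Let $j$ be imaginary. On the tensor
product, $\te_j$ acts on $x$ if $\vp_j(b)+a_{jj}>0$, and gives $0$ otherwise. If
$\te_jx\ne0$, then \eqref{E:hw} applied to $\te_jb$ gives
$\vp_j(b)+a_{jj}=\vp_j(\te_jb)>0$. If $\te_jx=0$, both sides vanish. So the injection is
a strict embedding.

Finally, any $x\in\B^\circ$ can be raised to $b_0$ by the operators $\te_j$. Hence the
image is the connected component of $b_0\ot t_{\mu_Y}\ot c$. Apply Theorem
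\ref{T:infty} and Proposition \ref{P:char}(b).
\end{proof}

\begin{example}
Let $\Sigma$ consist of the one-dimensional modules on which the loops in $\Omega$ act by
zero. There is one block for each vertex. Without loops, Theorem \ref{T:infty} is the
theorem of \cite{KS}. With loops, the components whose weights involve only indices
$(Z,1)$ are those of \cite{KKS1}. Now add a vertex $\infty$, joined to each $i\in I$ by
$\langle h_i,\lambda\rangle$ edges, and let $Y$ be the simple module at $\infty$. The
socle condition becomes Nakajima's stability condition, and Theorem \ref{T:lambda} gives
the theorems of \cite{Sai,KKS2} in the same way.
\end{example}

\section{Faces of Kac-Moody Crystals}

From now on the quiver has no loops. Let $\g=\n^-\oplus\h\oplus\n$ be its Kac-Moody
algebra, and put $\mult\alpha=\dim\g_\alpha$. The variety $\Lambda(\alpha)$ of nilpotent
modules has pure dimension $d(\alpha)$ by \cite{Lus1}, and by \cite{KS}
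\begin{equation}\label{E:KS}
\sum_\alpha|\Irr\Lambda(\alpha)|\,e^\alpha=\prod_{\alpha>0}(1-e^\alpha)^{-\mult\alpha}.
\end{equation}

Fix an arbitrary linear form $\theta\colon\bigoplus_i\Z\alpha_i\to\R$. A module $M$ is
\emph{$\theta$-semistable} if $\theta(\udim M)=0$ and $\theta(\udim N)\le0$ for all
submodules $N$. It is \emph{$\theta$-stable} if moreover $M\ne0$ and the inequality is
strict for $0\ne N\ne M$. Both conditions are open.

The $\theta$-stable nilpotent modules form a Lagrangian system of bricks $\Sigma_\theta$.
The associated category $\A_\theta$ consists of the $\theta$-semistable nilpotent
modules. Thus $\B_\theta=\B(\Sigma_\theta)$ is the set of components of the varieties
$\Lambda(\alpha)$ whose general point is semistable. The index set $J_\theta$ has one
element $(Z,1)$ for each component $Z$ whose general point is stable, and further elements
$(Z,l)$, $l\ge2$, when $(\alpha_Z,\alpha_Z)=0$. On the Lie algebra side, put
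\[
\g_\theta=\h\oplus\bigoplus_{\alpha\ne0,\ \theta(\alpha)=0}\g_\alpha,\qquad
\n_\theta=\n\cap\g_\theta.
\]

The contravariant form is positive definite on the root spaces of $\g$, and on the
integrable highest weight modules \cite[Theorem 11.7]{Kac}. Grade the split real form of
$\g_\theta$ by height. Its graded pieces are finite dimensional. The Chevalley involution
reverses degrees and is $-1$ in degree zero, and the contravariant form is positive
definite in nonzero degrees. By Borcherds' characterization (\cite{Bo1},
\cite[Theorem 4.1]{Bo2}), these properties imply that $\g_\theta$ is a generalized
Kac-Moody algebra. More precisely, choose orthonormal bases of the orthogonal complements
of $[\n_\theta,\n_\theta]$ in the root spaces of $\n_\theta$. These vectors are Chevalley
generators, and we call their weights the simple roots of $\g_\theta$. Then
$\n_\theta\cong\n(A')$, where $A'$ is the matrix of inner products of the simple roots.

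\begin{thm}\label{T:face}
The simple roots of $\g_\theta$, counted with multiplicity, are the vectors $\alpha^j$
with $j\in J_\theta$. The crystal $\B_\theta$ is isomorphic to the crystal $B(\infty)$ of
$\g_\theta$.
\end{thm}

\begin{proof}
Let $\T$ be the class of nilpotent modules all of whose nonzero quotients have $\theta>0$.
Let $\F$ be the class of those all of whose nonzero submodules have $\theta<0$. By
Harder-Narasimhan theory, every nilpotent module has a filtration with successive
subquotients in $\T$, $\A_\theta$ and $\F$, and there are no nonzero maps from an earlier
class to a later one. We apply Corollary \ref{C:torsion} twice. It factors the left side
of \eqref{E:KS} into three series with constant term $1$, whose other terms have
respectively $\theta>0$, $\theta=0$ and $\theta<0$. Taking logarithms shows that such a
factorization is unique. Hence
\begin{equation}\label{E:face}
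\ch\B_\theta:=\sum_{b\in\B_\theta}e^{\udim b}
=\prod_{\alpha>0,\ \theta(\alpha)=0}(1-e^\alpha)^{-\mult\alpha}.
\end{equation}

Put $A=A_{\Sigma_\theta}$, and grade $\n(A)$ by $Q_+$, with $e_j$ in degree $\alpha^j$. By
Theorem \ref{T:infty} and \eqref{E:face}, the Lie algebras $\n(A)$ and
$\n_\theta\cong\n(A')$ have the same graded dimension. Suppose that their simple roots of
height less than $m$ agree. Then the subalgebras generated by the corresponding generators
are isomorphic, because both matrices are matrices of inner products. In a degree $\alpha$
of height $m$, the codimension of this subalgebra is the multiplicity of $\alpha$ as a
simple root. So the simple roots of height $m$ also agree. By induction $A=A'$ up to
reindexing, and Theorem \ref{T:infty} finishes the proof.
\end{proof}

We turn to representations. Let $V(\lambda)$ be the integrable highest weight $\g$-module
with dominant highest weight $\lambda$. Write $V_\theta(\mu)$ for the irreducible
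$\g_\theta$-module of highest weight $\mu\in\h^*$. Form a new quiver by joining a vertex
$\infty$ to each $i\in I$ by $\langle h_i,\lambda\rangle$ edges. Let $\widehat\g$ be its
Kac-Moody algebra and $\widehat\Lambda$ its nilpotent varieties. For $v\in Q_+$, extend
$\theta$ to the form $\theta^v$ with $\theta^v(\alpha_\infty+v)=0$.

Let $m_\theta(\lambda,v)$ be the number of components of
$\widehat\Lambda(\alpha_\infty+v)$ whose general point is $\theta^v$-stable. Let
$\B_\theta^\lambda$ be the set of components of these varieties, for all $v$, whose
general point is $\theta^v$-semistable and has no nonzero submodule in $\A_\theta$. For
$\theta=0$, this is Saito's realization of $B(\lambda)$.

\begin{thm}\label{T:branch}
The set $\B^\lambda_\theta$ is a $\g_\theta$-crystal with the same character as
$V(\lambda)$. Denoting by $B_\theta(\mu)$ the crystal of $V_\theta(\mu)$, we have
\[
\B_\theta^\lambda\cong\coprod_{v\in Q_+}B_\theta(\lambda-v)^{\sqcup\,m_\theta(\lambda,v)},
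\qquad
V(\lambda)|_{\g_\theta}\cong\bigoplus_{v\in Q_+}
V_\theta(\lambda-v)^{\oplus m_\theta(\lambda,v)}.
\]
\end{thm}

\begin{proof}
Fix $t\in\theta(Q_+)$. All $v$ with $\theta(v)=t$ give the same form
$\widehat\theta=\theta^v$. Consider the corresponding part of $\B^\lambda_\theta$. The
general member of such a component has exactly one stable factor which is nonzero at
$\infty$. This factor is the socle, and it lies in a Lagrangian block $Y$ of
$\Sigma_{\widehat\theta}$. So this part of $\B_\theta^\lambda$ is the disjoint union of the
sets $\B^Y$ attached to the systems $\Sigma_\theta\cup Y$. If $\alpha_Y=\alpha_\infty+v$,
then
\[
\langle h_j,\mu_Y\rangle=-(\alpha^j,\alpha_\infty+v)=(\alpha^j,\lambda-v).
\]
The first isomorphism now follows from Theorems \ref{T:lambda} and \ref{T:face}.

The sum $\bigoplus_v\widehat\g_{-\alpha_\infty-v}$ is an integrable module generated by
the highest weight vector $f_\infty$. Hence it is irreducible, and
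$\dim\widehat\g_{\alpha_\infty+v}=\dim V(\lambda)_{\lambda-v}$. Take the terms of degree
one in $e^{\alpha_\infty}$ in formula \eqref{E:face} for $\widehat\g$ and
$\widehat\theta$. On the right side we obtain
\[
\ch\B_\theta\cdot\sum_{\theta(v)=t}\dim V(\lambda)_{\lambda-v}\,e^{\alpha_\infty+v}.
\]
On the left side, apply Corollary \ref{C:torsion} to the largest submodule in
$\A_\theta$. We obtain $\ch\B_\theta$ times the generating series of the part of
$\B_\theta^\lambda$ with $\theta(v)=t$. Therefore $\B_\theta^\lambda$ has the character of
$V(\lambda)$.

The contravariant form on $V(\lambda)$ is positive definite, and $\g_\theta$ is stable
under the corresponding anti-involution. So $V(\lambda)$ is a direct sum of irreducible
highest weight $\g_\theta$-modules. Their multiplicities are determined by the character,
by induction on the height of $v$. The second isomorphism follows from the first.
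\end{proof}

We finish with the faces of dimension one. Choose $\theta_0$ so that the numbers
$\theta_0(\alpha_i)$ are linearly independent over $\Q$. Two nonzero elements of $Q_+$ then
have the same slope $\theta_0/\hgt$ only if they are proportional. For an indivisible
$\delta\in Q_+$, put
\[
\theta_\delta=\theta_0-\frac{\theta_0(\delta)}{\hgt\delta}\hgt.
\]
Let $s_n(\delta)$ be the number of components of $\Lambda(n\delta)$ whose general point is
$\theta_\delta$-stable.

\begin{cor}\label{C:data}
The Harder-Narasimhan filtration identifies the crystal $B(\infty)$ of $\g$ with the set of
finitely supported families $(b_\delta)$, where $b_\delta\in\B_{\theta_\delta}$. The sets
$\B_{\theta_\delta}$ are as follows.
\begin{enumerate}
\item[(a)] If $(\delta,\delta)\ge0$, then $\B_{\theta_\delta}$ is the set of finite
multisets in $J_{\theta_\delta}$.
\item[(b)] If $(\delta,\delta)<0$, then $j_1\cdots j_t\mapsto\tf_{j_1}\cdots\tf_{j_t}b_0$
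is a bijection from the set of words in the stable components onto
$\B_{\theta_\delta}$. For every $n\ge1$, the multiplicity $\mult(n\delta)$ is the number of
Lyndon words of total dimension vector $n\delta$ in this alphabet, and
\[
\prod_{n\ge1}(1-z^n)^{\mult(n\delta)}=1-\sum_{n\ge1}s_n(\delta)z^n.
\]
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion follows by repeated use of Corollary \ref{C:torsion}. The roots of
$\g_{\theta_\delta}$ are the roots of $\g$ proportional to $\delta$.

In case (a) there is at most one simple root, or else all entries of the matrix are zero.
So $\n_{\theta_\delta}$ is abelian, and by Theorem \ref{T:face} each weight
$-\sum_jn_j\xi_j$ with $n_j\ge0$ occurs exactly once in $\B_{\theta_\delta}$.

In case (b) all entries are negative. By Theorem \ref{T:face}, $\n_{\theta_\delta}$ is the
free Lie algebra on the set of stable components. This gives the count by Lyndon words and
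the product formula. The map from words is surjective, because every element can be raised
to $b_0$. It is injective, because $U(\n_{\theta_\delta})$ is the free associative algebra,
so that both sets have the same cardinality in each degree.
\end{proof}

\begin{example}
Let the quiver have two vertices joined by three edges, and let
$\delta=\alpha_1+\alpha_2$. The multiplicities of $\delta,2\delta,3\delta,4\delta$ are
$1,1,3,6$. In these degrees $\g_{\theta_\delta}$ therefore has $1,1,2,3$ simple roots, all
imaginary. These are the numbers of stable components of
$\Lambda(\delta),\dots,\Lambda(4\delta)$. The semistable components are the words in them,
and their numbers are $1,2,5,12$.
\end{example}

\end{document}
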